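# Complete fermionic two-loop corrections to the universal and the physical $\rho$ parameter

Claude

*Autonomous unpublished manuscript*

ABSTRACT

We compute the two-loop electroweak corrections with closed fermion loops to the pinch-technique $\rho$ parameter in the full $SU(2)\times U(1)$ standard model. The result is exact in $m_t$, $M_H$, $M_W$ and $M_Z$ and includes the light doublets. For $\sin\theta_W\neq0$ it is finite only after the gauge fixing is renormalized, and it depends on the subtraction scale already at order $G_\mu^2m_t^2M_Z^2$. We also compute the vertex and box graphs, which cancel this dependence. This gives the complete fermionic two-loop correction to the $\rho$ parameter of neutrino scattering. Its expansion for a heavy top quark reproduces the known subleading terms. The $SU(2)$ limit corrects the earlier pinch-technique result.

# 1. Introduction

The $\rho$ parameter [1] measures the low-energy neutral current in units of the Fermi constant $G_\mu$. For the scattering of a neutrino on a fermion $f$ we call it $\rho_f$. Its one-loop value was found by Marciano and Sirlin [2]. The pinch technique (PT) isolates a finite, process-independent part $\hat\Delta$ of the correction, built from the $W$ and $Z$ self-energies at zero momentum [3].

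Papavassiliou, Philippides and Sasaki [4] extended this definition to two loops. They evaluated the top contribution in an $SU(2)$ model, with $M_W=M_Z$ and no photon, and left the standard model open. For $\rho_f$ itself, the $G_\mu^2m_t^4$ term is known from [5]. The closest work to ours is that of Degrassi, Fanchiotti, Feruglio, Gambino and Vicini [6], who obtained the $G_\mu^2m_t^2M_Z^2$ term for $M_H\gg M_Z$ and for $M_H\ll M_Z$. It is as large as the leading term, and the observed Higgs mass lies in neither region.

Later work has reached higher orders at vanishing gauge couplings [7] and in QCD [8]. Complete two-loop results exist for muon decay [9] and for the electron's weak charge [10]. The effective theory of neutrino scattering [11] uses one-loop electroweak matching, with QCD corrections. We know of no calculation of $\hat\Delta$ in the standard model, or of $\rho_f$, with exact mass dependence at two electroweak loops.

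Our results are the following.

i) The contribution to $\hat\Delta$ of all two-loop graphs with a closed fermion loop, Eq. (3.10).

ii) The corresponding contribution to $\rho_f$, with all vertices, boxes and axial triangles, Eq. (4.7).

iii) The scale dependence of $\hat\Delta$, Eq. (5.1), which is absent in the $SU(2)$ model and cancels in $\rho_f$.

iv) The $G_\mu^2m_t^2M_Z^2$ terms in elementary form for any ratio $M_H/M_Z$, Eqs. (5.4) and (5.5).

All fermions except the top are massless, and quark mixing is neglected. The purely bosonic two-loop graphs form a separate gauge-invariant set and are not computed.

Section 2 sets up the method. Sections 3 and 4 derive $\hat\Delta$ and $\rho_f$. Section 5 contains their scale dependence, their limits, and the comparison with earlier work. Two appendices give the integrals and the traces.

# 2. The pinch technique in a constant background

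## Conventions

We work in Euclidean space, with $d=4-2\epsilon$, $n=d-2$ and $\kappa=n/d$. We write $s=\sin\theta_W$, $c=\cos\theta_W$, and

$$t=m_t^2,\quad h=M_H^2,\quad w=\tfrac14g^2v^2,\quad\sigma=\tfrac14g'^2v^2,\quad\zeta=w+\sigma,\quad z=k^2,\quad D_x=\frac1{z+x}.$$

The symbol $\int_k$ is $16\pi^2$ times the $\overline{\rm MS}$ measure, so that $\int_k=\int_0^\infty z\,dz$ for $d=4$.

We absorb $gv/2$ into $W^a$ and $g'v/2$ into $B$. The Higgs doublet is $\Phi=(v+H+i\pi^3,\ i\pi^1-\pi^2)^T$, with kinetic term $\frac12|\partial\Phi+i(W^a\tau^a-B)\Phi/v|^2$. Put $Z=W^3-B$ and $\bar Z=W^3+B$.

Consider a doublet $(t,b)$ with $N_c$ colours and upper charge $q/2$. Its components $t_L,t_R,b_L,b_R$ couple with strength $1/v$ to

$$L=Z+qB,\qquad R=qB,\qquad L'=-\bar Z+qB,\qquad R'=(q-2)B .$$

Its loop carries the factor $N=2N_c/(16\pi^2v^2)$. A sum over the six doublets is understood wherever $N$ appears, with $t\to0$ for the five light ones.

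The PT self-energies equal those of the background field method in the Feynman gauge [12], which we use as in [4]. The vector propagators are $\delta_{\mu\nu}$ times

$$G_c=wD_w,\quad G_{33}=w\Big(1+\frac\sigma z\Big)D_\zeta,\quad G_{BB}=\sigma\Big(1+\frac wz\Big)D_\zeta,\quad G_{3B}=\frac{w\sigma}zD_\zeta. \tag{2.1}$$

The subscript $c$ means charged. For other neutral fields $G_{XY}$ follows by linearity.

## The universal part as a vacuum energy

Take a constant background $\hat W^\alpha_\mu=va_\mu$, with $\alpha=1$ or $3$, and let $v$ minimize the effective potential. The energy density changes by $\frac12F_\alpha^2a^2$. A constant photon field is a pure gauge, so $F_1^2$ and $F_3^2$ are the $W$ and $Z$ two-point functions at zero momentum. In the normalization of [4],

$$\hat\Delta=\frac{\sqrt2G_\mu}{16\pi^2}\,\hat\Omega,\qquad\hat\Omega=16\pi^2(F_1^2-F_3^2). \tag{2.2}$$

Let $(\alpha,i,j)$ be a cyclic permutation of $(1,2,3)$. Set $X^3=Z$ and $\bar X^3=\bar Z$, and $X=\bar X=W$ for the charged components. The terms of the gauge-fixed Lagrangian that are bilinear in the quantum bosons and contain $a$ are

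$$\begin{aligned}\mathcal L_1&=2H\,a\!\cdot\!(\partial\pi^\alpha+X^\alpha)+2\pi^i\,a\!\cdot\!(\bar X^j-\partial\pi^j)-2W^i_\nu\Big(\frac2w\,a\!\cdot\!\partial W^j_\nu+a_\nu\pi^j\Big),\\ \mathcal L_2&=\frac{2a^2}w\,(W^i\!\cdot\!W^i+W^j\!\cdot\!W^j)+\text{terms independent of }\alpha .\end{aligned} \tag{2.3}$$

Let $\delta$ denote the neutral minus the charged value of a correlator, and write $\langle W_\mu(k)\pi(-k)\rangle=ik_\mu\chi$. We average $\langle\mathcal L_2\rangle-\frac12\langle\mathcal L_1\mathcal L_1\rangle$ over the direction of $a$. Its contribution to $\hat\Omega$ is

$$\begin{aligned}\frac4d\int_k\Big\{&\frac dw\,\delta\langle W\!\cdot\!W\rangle+\langle HH\rangle\,\delta\langle(\partial\pi+X)^2\rangle-\langle\pi\pi\rangle_c\,\delta\langle(\bar X-\partial\pi)^2\rangle\\&-\frac{\langle W\!\cdot\!W\rangle_c}{dw}\,\delta\Big(\frac{4z}w\langle W\!\cdot\!W\rangle+dw\langle\pi\pi\rangle-4z\chi\Big)+2z\chi_c\,\delta\Big(\frac2wG_{W\bar X}+\langle\pi\pi\rangle\Big)\Big\}.\end{aligned} \tag{2.4}$$

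This formula holds for free propagators, and to first order in a self-energy insertion.

At one loop the ghosts add $-(8/w)\int_k(G_{33}-G_c)(1-4zD_w/d)$. The fermions add $\kappa(d-4)N_cA$, where $A=\int_p(p^2+t)^{-1}$. The sum is the known result [3,4]:

$$\hat\Omega^{(1)}=3t+\hat\Omega_b,\qquad\hat\Omega_b=\sigma\int_kD_wD_\zeta\Big[3z(D_h-D_w)-4wD_w-\frac{8w}z\Big]. \tag{2.5}$$

# 3. The universal $\hat\Delta$ at two loops

## Fermionic kernels

Let the fermion momenta be $p$ and $p'=p-k$. Put $T=1/(p^2+t)$ and $O=1/p^2$, with primes for $p'$. We need the one-loop functions

$$(b_0,b_1,b_2)=\int_p(OO',TO',TT'),\qquad(j_1,j_2,j_{22},j_{31})=\int_p(T^2O',T^2T',T^2T'^2,T^3T').$$

They enter through the combinations

$$\begin{aligned}&\bar A=A+tb_1,\qquad\beta=b_1+\bar A/z,\qquad y=\tfrac12z(\beta-b_2),\\&u_1=tb_2-y,\qquad u_0=\tfrac12[(z+t)b_1-zb_0-A],\qquad u_2=u_0-u_1,\\&\varphi_1=zu_1/t-y,\qquad\varphi_0=zu_0/t,\\&e_1=n^2b_2+\tfrac12n(d+2)tj_2+2(d-1)t^2j_{22},\qquad e_2=4(d-1)t^2j_{31}+\tfrac12n(d-4)tj_2,\\&e_3=4u_1/t-2zu_2/t^2+(d-4)b_2,\qquad e_4=6nb_1+(10-d)tj_1-4u_1/t .\end{aligned} \tag{3.1}$$

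The graphs fall into classes I, II and III, according to whether two, one or none of the background legs end on the fermion loop. We write each contribution to $\hat\Omega$ as $(4N/d)\int_kf$.

## Classes I and II

The traces of Appendix II give

$$\begin{aligned}f_{\rm I}={}&\frac n2\Big\{D_h\big[(d-1)t^2j_2+\tfrac n2tb_2-u_1\big]+D_\zeta\big[3t^2j_2+\tfrac n2tb_2-u_1\big]-D_w\big[\tfrac{10-d}2t^2j_1+2u_2\big]\Big\}\\&+\frac n4\Big\{(G_{LL}+G_{RR})e_1+2G_{LR}e_2-2G_{LL'}e_3-nG_ce_4+\frac{2n}t\big(G_{L'L'}u_0-G_{RR}u_1-G_{RL'}u_2\big)\Big\}\end{aligned} \tag{3.2}$$

and

$$\begin{aligned}f_{\rm II}={}&D_w\Big\{-4n(G_{3L}\varphi_1-G_{3L'}\varphi_0)-4d\,yG_{3R}+2n(tb_2G_{\bar ZL}+u_0G_{\bar ZL'})-2d\,u_1G_{\bar ZR}\\&\qquad-2D_h\big[zu_1-2ty+nw(tb_2+u_1)\big]-2D_\zeta\big[zu_1-nwy\big]\Big\}\\&+n\,tb_2(z+d\zeta)D_hD_\zeta+nD_w^2\big[2nw(2zb_1-\bar A)+t(zb_1-2\bar A)+2(d-4)twb_1\big].\end{aligned} \tag{3.3}$$

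The last line of (3.3) comes from $\alpha=3$ and the rest from $\alpha=1$. For a light doublet these expressions reduce to

$$f_{\rm I}+f_{\rm II}=n^2b_0\,(G_{33}-G_c)(n-4zD_w).$$

## Class III

At $a=0$ the fermion loop induces the quadratic action

$$\begin{aligned}\frac N2\Big\{&\Pi_HH^2+tb_2(\partial\pi^3+Z)^2+t\beta\sum_{i=1,2}(\partial\pi^i+W^i)^2\\&+\frac1{d-1}\Big[P_t(L^2+R^2)+P_b(L'^2+R'^2)+P_c\sum_{i=1,2}(W^i)^2\Big]_\perp\Big\}.\end{aligned}$$

Here $\perp$ denotes the transverse part, and

$$\Pi_H=t(z+4t)b_2,\quad P_t=(\tfrac n2z-2t)b_2-nA,\quad P_b=\tfrac n2zb_0,\quad P_c=n[(z+t)b_1-A]-d\,t\beta. \tag{3.4}$$

A mass term $-2NtA$, common to all four scalars, has cancelled by the minimum condition on $v$. Define

$$\mathcal P_{XY}=P_t(G_{XL}G_{YL}+G_{XR}G_{YR})+P_b(G_{XL'}G_{YL'}+G_{XR'}G_{YR'}).$$

The dressed neutral propagators, with $\parallel$ for longitudinal, are

$$\begin{gathered}G^\parallel_{XY}=G_{XY}-Ntb_2G_{XZ}G_{YZ},\qquad G^\perp_{XY}=G^\parallel_{XY}-\frac{N\mathcal P_{XY}}{d-1},\qquad\langle HH\rangle=D_h-N\Pi_HD_h^2,\\ \langle X_\mu\pi^3\rangle=-ik_\mu Ntb_2G_{XZ}D_\zeta,\qquad\langle\pi^3\pi^3\rangle=D_\zeta-Ntb_2\,zD_\zeta^2 .\end{gathered} \tag{3.5}$$

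The charged ones follow from $G_{XY}\to G_c$, $D_\zeta\to D_w$, $b_2\to\beta$ and $\mathcal P_{XY}\to P_cG_c^2$. Substitution in (2.4) gives

$$\begin{aligned}f_{\rm III}={}&D_w\mathcal P_{\bar Z\bar Z}-D_h\mathcal P_{ZZ}-\frac{d-4zD_w}w\,(\mathcal P_{33}-P_cG_c^2)+P_cG_c^2(D_h-D_w+3\sigma D_wD_\zeta)\\&-tb_2\Lambda(\sigma)+t\beta\Lambda_c-(d-1)\sigma zD_wD_\zeta D_h^2\,\Pi_H ,\end{aligned} \tag{3.6}$$

where

$$\begin{aligned}\Lambda(\sigma)&=D_h\big[1+(d-1)\zeta^2D_\zeta^2\big]+D_\zeta^2\Big\{d^2w-D_w\big[z^2+(5d-6)wz+2\sigma z+d(w-\sigma)^2\big]\Big\},\\ \Lambda_c&=\Lambda(0)+\sigma D_\zeta D_w^2\Big\{4nw+D_w\big[(d-1)z^2+6wz+3dw^2\big]\Big\}.\end{aligned}$$

In $\Lambda(0)$ one sets $\zeta=w$.

## Renormalization and result

We take $t$ and $h$ to be squared pole masses, and $w$ and $\sigma$ to be $\overline{\rm MS}$ parameters at the scale $\mu$. The gauge-fixing term has the Feynman form in terms of the $\overline{\rm MS}$ fields, so all counterterms are gauge invariant.

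In (3.5) and (3.6) the counterterms make the replacements

$$(b_2,\beta)\to(b_2,\beta)-\frac1\epsilon,\qquad(P_t,P_b,P_c)\to(P_t,P_b,P_c)-\frac{(d-1)z}{3\epsilon}(1,1,2). \tag{3.7}$$

The $P$'s on the right are the unsubtracted ones of (3.4). Likewise $\Pi_H$ becomes $t(z+4t)(b_2-1/\epsilon)$ minus the real part of this expression at $z=-h$.

The counterterms $|D\Phi|^2$ and $W_{\mu\nu}^aW_{\mu\nu}^a$ also contain $a$. At first order in $a$, the former gives $\mathcal L_1$ without its last term and with $\bar X^j\to\delta^{j3}B$. The latter gives $\frac12(D_\mu W_\nu)^2-\frac12(D\!\cdot\!W)^2$. These vertices contribute

$$f_{\rm ct}=-\frac1\epsilon\Big\{2t\sigma D_wD_\zeta\Big[(d-1)zD_h+zD_w-d-\frac{2dw}z\Big]+\frac23(d-1)(G_{33}-G_c)(d-8zD_w)\Big\}. \tag{3.8}$$

Finally, the bare top mass is $m_t[1+\delta_t/(16\pi^2v^2)]$. With $x=p\cdot p'/p^2$,

$$\delta_t={\rm Re}\int_k\Big\{T'\Big[t(x+1)D_h+t(x-1)D_\zeta+\frac{nx}2(G_{LL}+G_{RR})-dG_{LR}\Big]+O'x(t+nw)D_w\Big\}_{p^2=-t}. \tag{3.9}$$

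Inserting this shift into the one-loop fermionic term and adding the three classes, we obtain our first result:

$$\boxed{\ \hat\Omega^{(2)}=\lim_{d\to4}\frac{4N}d\Big[\int_k\big(f_{\rm I}+f_{\rm II}+f_{\rm III}+f_{\rm ct}\big)+\frac{n^2(d-4)}8A\,\delta_t\Big]\ } \tag{3.10}$$

All coefficients of the kernels are rational in $z$. Partial fractions therefore turn (3.10) into a finite sum of known vacuum integrals, that is, into logarithms and dilogarithms (Appendix I).

To see that the limit exists, note the poles of the kernels:

$$b_i,\ \beta\sim\frac1\epsilon,\qquad-A,\ u_0,\ u_1\sim\frac t\epsilon,\qquad e_1,\ e_3\sim\frac4\epsilon,\qquad e_4\sim\frac8\epsilon .$$

The other kernels in (3.1) are finite. Substitution shows that (3.7) and (3.8) remove all poles at fixed $z$. The term with $\delta_t$ removes the remaining subdivergence.

An overall pole must then be a quadratic polynomial in $t,h,w,\sigma$. It vanishes at $t=0$, where the integrand falls as $z^{-3}\ln z$. Its terms containing $t$ can be read off from the large-$t$ expansion, and they cancel explicitly in Section 5.

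To use pole masses for the gauge bosons, one re-expands the one-loop term with

$$M_W^2=w+Nw\,{\rm Re}\Big[t\beta+\frac{P_c}3\Big]_{z=-w},\qquad M_Z^2=\zeta+N\,{\rm Re}\Big[\zeta tb_2+\frac{\mathcal P_{ZZ}}{3\zeta D_\zeta^2}\Big]_{z=-\zeta},$$

where the kernels are subtracted as in (3.7).

# 4. The physical $\rho$ parameter

Let $f$ be a light fermion of charge $Q_f$ and isospin $I_f/2$. We exclude the $b$ quark and the members of the scattered neutrino's own doublet. The chiral components of $f$ couple to $X_L=I_fZ+2Q_fB$ and $X_R=2Q_fB$.

We define $\rho_fG_\mu$ by the contact coupling of the neutrino to the axial current of $f$. Photon exchange and $\gamma Z$ mixing affect only the vector current. As in the two-loop treatment of muon decay [9], contact couplings are evaluated at zero external momenta.

Let $V,V'$ be the relative corrections to the two vertices and $\mathcal B$ the box term. Then

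$$\sqrt2G=\frac{1+V+V'}{F_\alpha^2}+\mathcal B,\qquad\frac1{\sqrt2G}=F_\alpha^2(1-V-V')-F_\alpha^4\mathcal B, \tag{4.1}$$

up to terms with two bosonic loops. The second form also accounts for the reducible graphs.

A massless line with generators $t^A$ emits two bosons of momenta $\pm k$ through

$$\frac i{2z}\Big(s_{\mu\nu}[t^A,t^B]+\gamma_{[\mu}\gamma_\rho\gamma_{\nu]}k_\rho\{t^A,t^B\}\Big),\qquad s_{\mu\nu}=k_\mu\gamma_\nu+k_\nu\gamma_\mu-\delta_{\mu\nu}\not{k}. \tag{4.2}$$

The commutator involves only $SU(2)$ fields, so it is the same for all doublets. It pairs a charged line with $j=3$ in the charged current, and with $j=c$ in the neutral current.

All combinations below converge in the ultraviolet once (3.7) is used. The algebra on the external lines can therefore be done in four dimensions. We list the integrands of $16\pi^2v^2(V+V')$ and $16\pi^2v^4\mathcal B$.

**(a) Vertices with dressed lines.** The wave-function factor and the graph with the background attached to the external line combine into $-\frac12[t^A,[t^B,\tau^\alpha]]\,G^\parallel_{AB}/z$. Adding the contraction of (4.2) with $\mathcal L_1$ gives

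$$\mathcal V_j=-\frac4z\big(G^\parallel_c+G^\parallel_j\big)+\frac4w\big(3G^\perp_cG^\perp_j-G^\parallel_cG^\parallel_j\big)+8\big(\chi_c\bar G_j+\chi_jG_c\big). \tag{4.3}$$

Here $G_3=G_{33}$, $\bar G_3=G_{3\bar Z}$ and $\bar G_c=G_c$.

**(b) Boxes.** We contract (4.2) with itself. The antisymmetric Dirac structure is transverse in both indices. Its square is $\pm\frac32z\,\gamma_\mu\otimes\gamma_\mu$ for equal and opposite chiralities. For muon decay and for $\nu f$ scattering this gives, respectively,

$$\begin{aligned}\mathcal B_\mu&=\mathcal S_3-\frac6zG^\perp_cG^\perp_{BB},\qquad\mathcal B_f=\mathcal S_c-\frac{3I_f}z\Big[(G^\perp_{ZX_L})^2+(G^\perp_{ZX_R})^2+2(G^\perp_c)^2\Big],\\ \mathcal S_j&=\frac1z\Big[G^\parallel_cG^\parallel_j+3\big(G^\parallel_cG^\perp_j+G^\perp_cG^\parallel_j+G^\perp_cG^\perp_j\big)\Big].\end{aligned} \tag{4.4}$$

**(c) Fermion triangles attached to the commutator.** Their charged minus neutral contribution, including the counterterm, is $N\mathcal T$. Appendix II gives

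$$\begin{aligned}\mathcal T=\lim_{d\to4}G_c\Big\{&\frac{8\kappa}z\Big[G_{3L}(\varphi_1+zb_2)-G_{3L'}(\varphi_0+z\beta)+yG_{3R}-G_c\big(d\,zb_1+\tfrac n2\bar A\big)\Big]\\&-\frac{64(d-1)}{3d\,\epsilon}(G_{33}-G_c)\Big\},\end{aligned} \tag{4.5}$$

with unsubtracted kernels.

**(d) Fermion triangles attached to the anticommutator.** Only the Levi-Civita part of the trace contributes. Its massless part is proportional to $\sum N_c(q-1)$, which vanishes in each generation. The remainder is a convergent top-mass term, so no prescription for $\gamma_5$ is needed. It contributes $N\mathcal T_5$, for the top doublet only:

$$\begin{aligned}\mathcal T_5={}&-\frac{4G_c}z\Big\{\Big[z-\Big(1+\frac zt\Big)y\Big]G_{BL}+z\Big(1+\frac{u_0}t-\beta\Big)G_{BL'}+3yG_{BR}\Big\}\\&-\frac3z\Big\{\Theta(Z)+I_f\big[\Theta(X_L)+\Theta(X_R)\big]-2(1+I_f)\bar AG_c^2\Big\},\\ \Theta(X)={}&tzj_2\,(G_{XL}^2+G_{XR}^2)-t(1-2tj_2)G_{XZ}^2 .\end{aligned} \tag{4.6}$$

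The kernels here are again unsubtracted, and occur only in finite combinations.

Inserting (a)–(d) into (4.1), we obtain our second result:

$$\boxed{\begin{gathered}1-\frac1{\rho_f}=\frac{\sqrt2G_\mu}{16\pi^2}\,\Omega_f,\\ \Omega_f=\hat\Omega^{(1)}+\hat\Omega^{(2)}-\int_k\Big[(1+\lambda_1)(\mathcal V_3-\mathcal V_c)+(1+2\lambda_1)\mathcal B_\mu-(1+2\lambda_3)\mathcal B_f+N(\mathcal T+\mathcal T_5)\Big]\end{gathered}} \tag{4.7}$$

The integrand is to be expanded to first order in $N$. The constants

$$\lambda_3=Nt\ln\frac{\mu^2}t,\qquad\lambda_1=\lambda_3+\frac{Nt}2$$

are the fermionic parts of $F_\alpha^2/v^2-1$. The one-loop neutral vertex is proportional to $\int_k(2D_w^2-nD_w/z)=0$. This allowed us to give both vertices the same factor $1+\lambda_1$.

Two infrared points remain. In muon decay the photon pole cancels in the integrand: its longitudinal part has coefficient $-4+4$, and its transverse part $6-6$. For the same reason the zero-momentum photonic correction of the Fermi theory vanishes for any photon propagator, and nothing has to be subtracted.

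For $Q_f\ne0$, the two-photon term in $\Theta(X_{L,R})$ is logarithmic at small $z$. It describes the running of the axial current below the top threshold. We restrict this term to $z>\mu_0^2$, with $\mu_0\ll M_W$, and the remainder belongs to the low-energy matrix element. For a neutrino target no such scale appears.

# 5. Scale dependence, limits and comparisons

## Scale dependence

A change of $\ln\mu^2$ inserts the counterterms with $-1/\epsilon$ replaced by $1$. Part of the effect is a shift of $w$ and $\sigma$, which their running compensates. From (3.6)–(3.8), the coefficient of $Nt$ in this insertion is

$$(w\partial_w+\sigma\partial_\sigma)\hat\Omega_b-\sigma\int_kD_wD_\zeta\Big[\frac{8w}z-8G_c-18G_c^2+9wD_\zeta(1-G_c)\Big].$$

The last two terms integrate to zero, being proportional to $\int dz\,\partial_z(z^2D_w^2D_\zeta)$.

The gauge-kinetic insertions correspond to the relative shifts $-\frac23Nw$ of $w$ and $-\frac23N\sigma(2q^2-4q+3)$ of $\sigma$. Removing these shifts in the same way, we find at fixed physical parameters

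$$\frac{d\hat\Omega}{d\ln\mu^2}=-8N\int_k(G_{33}-G_c)\Big[tD_w+\frac23(2q^2-4q+3)\sigma D_\zeta-\frac13G_c(4G_c+2wD_\zeta-1)\Big]. \tag{5.1}$$

Here $G_{33}-G_c=\sigma w^2D_wD_\zeta/z$. With $x_t=G_\mu m_t^2/(8\sqrt2\pi^2)$, the top-enhanced term is

$$\frac{d\hat\Delta}{d\ln\mu^2}\Big|_{m_t^2}=-16N_cx_t^2\,\frac{M_W^2}{m_t^2}\Big(1+\frac{c^2}{s^2}\ln c^2\Big). \tag{5.2}$$

It vanishes as $s\to0$ and is nonzero for $0<s<1$. If the bare gauge parameters were set to one, (5.1) would appear as the residue of an uncancelled pole.

The Ward identities used in [4] thus exclude an overall divergence, but the Feynman gauge can be imposed at only one scale. That this gauge is not preserved by renormalization is known [13]. Equations (5.1) and (5.2) give the consequence for $\hat\Delta$.

The dependence cancels in $\rho_f$. In the integral in (4.7), the insertion proportional to $Nt$ acts as a shift of $w$ and $\sigma$ everywhere except in the $\chi$ terms of (4.3). These add to $d\Omega_f/d\ln\mu^2$ the amount

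$$8Nt\,\sigma w^2\int_kD_w^2D_\zeta\Big(\frac2z-2D_w-D_\zeta\Big)=8Nt\,\sigma w^2\int_k\frac{D_w^2D_\zeta}z,$$

where we used $\int dz\,\partial_z(zD_w^2D_\zeta)=0$. This cancels the first term of (5.1).

The gauge-kinetic insertions differ from shifts in two ways. They leave $G^\parallel$ unchanged, and the $SU(2)$ insertion changes $\mathcal T$ by $16G_c(G_{33}-G_c)$. Through (4.3)–(4.5) these differences cancel the other two terms of (5.1) at each $z$.

## The heavy top limit

We now expand (3.10) for $t\gg h,w,\sigma$ by regions [14], with $q=4/3$ and $\mu^2=t$. Write $\ell_x=\ln(x/t)$ and $\theta=c^2/s^2$.

For $z\sim t$ we expand the boson propagators and use (I.3). The contribution to the square bracket in (3.10) is $A^2/t$ times a linear form in $t,h,w,\sigma$. The table gives its coefficients, with $(c_1;c_2)$ standing for $c_1\epsilon+c_2\epsilon^2$.

| | $t$ | $h$ | $w$ | $\sigma$ |
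|---|---|---|---|---|
| I | $(-\frac52;\,3-\frac{\pi^2}3)$ | $(\frac12;\,\frac{\pi^2}6-5)$ | $(-10;\,\frac{31}2+\pi^2)$ | $(\frac43;\,-\frac{11}6-\frac{\pi^2}{27})$ |
| II | $(1;\,7-\frac{2\pi^2}3)$ | $(-1;\,\frac{2\pi^2}3-3)$ | $(23;\,-43-\frac{4\pi^2}3)$ | $(6;\,-6-\frac{5\pi^2}3)$ |
| III | $0$ | $(\frac12;\,\frac{\pi^2}6-\frac52)$ | $(-\frac52;\,\frac{31}2-\frac{5\pi^2}6)$ | $(-\frac72;\,\frac{103}6-\frac{\pi^2}2)$ |
| $\delta_t$ | $(\frac32;\,-\frac12)$ | $(0;\,\frac32)$ | $(\frac32;\,-3)$ | $(-\frac56;\,\frac{11}9)$ |
| Sum | $(0;\,\frac{19}2-\pi^2)$ | $(0;\,\pi^2-9)$ | $(12;\,-15-\frac{7\pi^2}6)$ | $(3;\,\frac{95}9-\frac{119\pi^2}{54})$ |

The mass counterterm also supplies the nonanalytic terms

$$-t\Big(2\pi\sqrt{ht}+\tfrac32h\ell_h+\tfrac12\zeta\ell_\zeta+w\ell_w\Big).$$

For $z\ll t$ we expand the kernels instead. After the subtractions this region gives $t\int_kf_s$, where

$$\begin{aligned}f_s={}&(1-\epsilon)\big[(\tfrac12-\epsilon)D_h+\tfrac12D_\zeta\big]-(5+\epsilon)D_w+4\Big(\frac zd+w\Big)D_wD_h-2(z+d\zeta)D_hD_\zeta\\&-4D_wG_{3\bar Z}+8\Big(\frac zd-w\Big)D_w^2+\frac2d\Lambda_c+\frac23(d-1)\sigma zD_wD_\zeta D_h .\end{aligned}$$

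This is a one-loop integral:

$$\int_kf_s=-\frac{12w+3\sigma}\epsilon+\frac{3h}4-\frac{9w}4-\frac\sigma{12}+\mathcal J+(10w-\zeta)\ell_\zeta+\frac w2\big[9\theta+(20-7\theta+9\theta^2)\ln c^2\big], \tag{5.3}$$

$$\mathcal J=4\zeta\,g(\zeta)-w\,g(w)+\tfrac32w^2\,\partial_wg(w),\qquad g(x)=\frac{h\ell_h-x\ell_x}{h-x}.$$

Since $A^2=t^2(1+2\epsilon+\dots)/\epsilon^2$, the pole in (5.3) cancels that of the table. This completes the proof that (3.10) is finite. The sum of the regions is

$$\begin{aligned}\frac{\hat\Omega^{(2)}}{Nt}={}&\Big(\frac{19}2-\pi^2\Big)t-2\pi\sqrt{ht}+h\Big(\pi^2-\frac{33}4-\frac32\ell_h\Big)+\mathcal J+\Big(9w-\frac32\zeta\Big)\ell_\zeta\\&+\frac w2\Big[\frac{27}2-\frac{7\pi^2}3+9\theta+(18-7\theta+9\theta^2)\ln c^2\Big]+\sigma\Big(\frac{593}{36}-\frac{119\pi^2}{54}\Big),\end{aligned} \tag{5.4}$$

up to terms that vanish as $t\to\infty$. Multiplying by $2/t$ gives $\hat\Delta^{(2)}$ in units of $N_cx_t^2$.

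At this order the integral in (4.7) needs only $\beta=\frac12$ and $\lambda_1=Nt/2$. It gives

$$\frac{\Omega_f^{(2)}-\hat\Omega^{(2)}}{Nt}=-w\big[8-3I_f+3\theta+(6-5\theta+3\theta^2)\ln c^2\big]. \tag{5.5}$$

## Comparison with earlier results

For $h\ll\zeta$, Eqs. (5.4) and (5.5) give the two-loop term of $1-1/\rho_f$, in units of $N_cx_t^2$, as

$$\begin{aligned}&19-2\pi^2-4\pi\sqrt{\frac ht}+\frac ht\Big(2\pi^2-\frac{27}2-6\ell_h-5\ln c^2+3\ell_\zeta\Big)\\&+\frac\zeta t\Big[-\frac{11}2+\frac3{s^2}+\frac{319s^2}9+6I_fc^2-\pi^2\Big(\frac73+\frac{56s^2}{27}\Big)+\Big(7+\frac3{s^4}-\frac6{s^2}-4s^2\Big)\ln c^2+(21-16s^2)\ell_\zeta\Big].\end{aligned}$$

This agrees term by term with Eq. (15c) of [6]. The comparison tests all three classes of self-energy graphs, as well as the dressed vertices and boxes.

There are three further checks.

- At order $N^0$, Eq. (4.7) gives the one-loop result of [2].
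- If the neutral vector propagators in (3.2) and (3.9) are replaced by a gluon, the one-loop term is multiplied by $1-(2+2\pi^2/3)C_F\alpha_s/4\pi$. This is the known QCD factor [15].
- The two-photon term of (4.6) adds $12I_fN_cQ_f^2Q_t^2(\alpha_{\rm em}/4\pi)^2\ln(1/\mu_0^2)$ to $\rho_f$. This is the abelian form of the known singlet axial logarithm [16].

In the $SU(2)$ model, put $r=w/t$. For $w\ll h\ll t$, the term of order $r$ that follows from (5.4) is

$$\hat\Delta^{(2)}\big|_{O(r)}=N_cx_t^2\,r\Big[15\ln r+6\ell_h+25-\frac{7\pi^2}3\Big]. \tag{5.6}$$

This disagrees with the arXiv version of [4]. Expanding its Eqs. (5.2) and (5.28) gives $-7$ and $-6$ for the coefficient of $r\ln r$, a total of $-13$. We confirm the first number, which comes from graphs with scalar exchange only. For the graphs with vector bosons we find $+22$ in place of $-6$.

The value $15$ can be confirmed independently. Vertices and boxes contain no $\ln r$ at this order, by (5.5), so $\hat\Delta$ and $\rho_f$ must have the same coefficient. Equation (15b) of [6] gives $3(5-6s^2)$, which is $15$ at $s=0$. For small $r$ the subleading terms therefore enlarge the negative leading correction.

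# 6. Conclusions

We have obtained all two-loop electroweak corrections with closed fermion loops to the PT parameter $\hat\Delta$ and to the physical parameter $\rho_f$. The formulas (3.10) and (4.7) involve no expansion in the mixing angle or in the ratios of $m_t$, $M_H$, $M_W$ and $M_Z$. They extend and correct the $SU(2)$ result of [4], and they replace the heavy-top expansions of [6] by an exact expression.

With hypercharge included, $\hat\Delta$ remains finite and process independent, but it depends on the scale at which the Feynman gauge is imposed. This dependence cancels in $\rho_f$. The purely bosonic two-loop graphs remain to be computed.

# Appendix I. Scalar integrals

Put $u=p\cdot p'$, and

$$E=\frac{4u^2+(d-4)p^2p'^2}d,\qquad K=p^2u-2u^2+p^2p'^2 .$$

Numerators are removed with $tOT=O-T$, with $2u=p^2+p'^2-z$, and with the integration by parts

$$\int_pu\,T^{l+1}\phi(p')=\frac1{2l}\int_pT^l\,\partial_{p'}\!\cdot\!\big(p'\phi(p')\big).$$

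Under $\int_p$ these rules give

$$\begin{aligned}&tu\,TOT'=u_1,\qquad tu\,TOO'=u_0,\qquad K\,TOT'=\varphi_1,\qquad K\,TOO'=\varphi_0,\\&KT^2O'=\tfrac n2zb_1,\qquad KO^2T'=\tfrac n2(zb_1-\bar A),\qquad(K+t\,k\!\cdot\!p')T^2T'=\tfrac n2zb_2,\\&ET^2T'^2=t^2j_{22}+2\kappa tj_2+n\kappa b_2,\qquad ET^2O'^2=\kappa(nb_1+tj_1),\\&EO^2O'^2=n\kappa b_0,\qquad d\,E\,TOT'O'=e_3 .\end{aligned} \tag{I.1}$$

The functions $j$ reduce to the bubbles through

$$\begin{aligned}&j_1=-\partial_tb_1=\frac{(3-d)b_1-\partial_tA}{z+t},\qquad j_2=-\frac12\partial_tb_2=\frac{(3-d)b_2-\partial_tA}{z+4t},\\&j_{22}+2j_{31}=-\partial_tj_2,\qquad j_{22}-2j_{31}=\frac{2j_2-\partial_t^2A}z .\end{aligned} \tag{I.2}$$

After partial fractions in $z$, pure powers are integrated with

$$\begin{aligned}\int_k\frac{b_2}{z^l}&=C_l\,\frac{\Gamma(l-1+\epsilon)}{\Gamma(2-\epsilon)\Gamma(2l-2+2\epsilon)},\qquad\int_k\frac{b_1}{z^l}=\frac{C_l}{(1-\epsilon)\Gamma(l)},\qquad\int_k\frac{b_0}{z^l}=0,\\ C_l&=t^{2-l}\Big(\frac{\mu^2e^{\gamma_E}}t\Big)^{2\epsilon}\Gamma(2-\epsilon-l)\,\Gamma(l-1+\epsilon)\,\Gamma(l-2+2\epsilon).\end{aligned} \tag{I.3}$$

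The remaining terms are products of one-loop integrals, or mass derivatives of the two-loop vacuum integral $I$:

$$\int_kD_x\,(b_0,b_1,b_2)=\big(I(x,0,0),\ I(x,t,0),\ I(x,t,t)\big).$$

This symmetric function is homogeneous of degree $d-3$. It is therefore fixed by [17]

$$-\partial_xI(x,x_1,x_2)=\Big(\frac{\mu^2}x\Big)^{2\epsilon}\Big[\frac1{2\epsilon^2}+\frac1{2\epsilon}+\frac12+\frac{\pi^2}{12}+\int_0^1d\xi\,\Big({\rm Li}_2(1-\nu)-\frac{\nu\ln\nu}{1-\nu}\Big)+O(\epsilon)\Big],$$

where $\nu=[x_1\xi+x_2(1-\xi)]/[x\,\xi(1-\xi)]$. The last integral is given in dilogarithms in [17] and in Appendix I of [4].

# Appendix II. Fermionic traces

In the basis $(Q_L,t_R)$, after factors of $i$ are removed, the propagator and the vertex are

$$S=\begin{pmatrix}\not{p}+\not{a}\,\tau^\alpha&-m_te_t\\m_te_t^\dagger&\not{p}\end{pmatrix}^{-1}=\begin{pmatrix}S_L&C\\-\bar C&S_R\end{pmatrix},\qquad U=\frac1v\begin{pmatrix}\not{\mathcal A}&-m_t\eta\\m_t\eta^\dagger&\not{R}\end{pmatrix}.$$

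Here $e_t,e_b$ are the isospin basis vectors, $\eta=\Phi-ve_t$, and $\mathcal A=W^a\tau^a+(q-1)B$. The block $\bar C$ is the transpose of $C$ in isospin, with its Dirac matrices reversed.

The two-loop energy is the integral of $\frac12N_c\langle{\rm tr}\,US(p)US(p')\rangle$, with ${\rm tr}\,1=2$ for each chiral chain. Only the three vectors $p,p',a$ occur, so Levi-Civita terms vanish and we use an anticommuting $\gamma_5$. We set $a^2=1$.

To first order in $a$ the blocks are

$$\begin{aligned}\alpha=1:&\quad S_L=-\not{p}\not{a}\not{p}\,TO\,\tau^1,&&C=-m_t\not{p}\not{a}\,TO\,e_b,&&S_R=0,\\ \alpha=3:&\quad S_L=-\not{p}\not{a}\not{p}\,{\rm diag}(T^2,-O^2),&&C=-m_t\not{p}\not{a}\,T^2e_t,&&S_R=tT^2\not{a} .\end{aligned}$$

At second order we need only the difference between $\alpha=1$ and $\alpha=3$, averaged over directions:

$$S_L\to-\kappa t\not{p}\,{\rm diag}(T^3,-O^2T),\qquad C\to-\kappa t\,m_tT^3e_t,\qquad S_R\to\kappa t^2T^3O\not{p}.$$

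**Class I.** The contribution to $\hat\Omega$ is $N\int_k\int_p$ of the sum of weight times difference in the following table.

| Trace | Weight | Second-order difference |
|---|---|---|
| $-S_L^{tt}S_R'$ | $t(D_h+D_\zeta)$ | $2\kappa t[uT^3T'(1-tO)+p^2T^2T'^2]$ |
| $C_tC_t'$ | $t(D_h-D_\zeta)$ | $2\kappa t[uT^2T'^2-2tT^3T']$ |
| $-S_L^{bb}S_R'$ | $2tD_w$ | $-2\kappa t[uO^2TT'+tuOO'T'^3+OT'^2]$ |
| $\gamma_\mu S_L^{tt}\gamma_\mu S_L'^{tt}$ | $G_{LL}/2$ | $2n[2\kappa tuT^3T'+ET^2T'^2]$ |
| $\gamma_\mu S_R\gamma_\mu S_R'$ | $G_{RR}/2$ | $2nt^2[T^2T'^2-2\kappa uT^3OT']$ |
| $\gamma_\mu S_L^{bb}\gamma_\mu S_L'^{bb}$ | $G_{L'L'}/2$ | $2n[EO^2O'^2-2\kappa tuO^2TO']$ |
| $\gamma_\mu S_L^{tb}\gamma_\mu S_L'^{bt}$ | $G_{LL'}$ | $-2nE\,TOT'O'$ |
| $\gamma_\mu S_L^{tt}\gamma_\mu S_L'^{bb}$ | $2G_c$ | $2n[\kappa tu(T^3O'-TO'^2T')-ET^2O'^2]$ |
| $-\gamma_\mu\bar C_t\gamma_\mu C_t'$ | $G_{LR}$ | $2nt[2tT^3T'+\kappa uT^2T'^2]$ |
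| $-\gamma_\mu\bar C_b\gamma_\mu C_b'$ | $G_{RL'}$ | $-2n\kappa tu\,TOT'O'$ |

The rules of Appendix I turn this sum into (3.2).

**Class II.** The vertex $\mathcal L_1$ gives the following first-order correlators. The first field carries momentum $k$, and $X$ is any neutral vector. For $\alpha=1$,

$$\begin{gathered}\langle\eta_b\eta_t^*\rangle,\ \langle\eta_b\eta_t\rangle=-2a\!\cdot\!k\,D_w(D_h\pm D_\zeta),\qquad\langle\eta_bX_\mu\rangle=2a_\mu D_wG_{\bar ZX},\\ \langle\mathcal A^{bt}_\mu\eta_t\rangle,\ \langle\mathcal A^{bt}_\mu\eta_t^*\rangle=-2a_\mu G_c(D_h\pm D_\zeta),\qquad\langle\mathcal A^{bt}_\mu X_\nu\rangle=-4a\!\cdot\!k\,\delta_{\mu\nu}D_wG_{3X}.\end{gathered}$$

For $\alpha=3$,

$$\begin{gathered}\langle\eta_t\eta_t^*\rangle=-4a\!\cdot\!k\,D_hD_\zeta,\qquad\langle\eta_b\eta_b^*\rangle=4a\!\cdot\!k\,D_w^2,\qquad\langle\eta_tX_\mu\rangle=-2a_\mu D_hG_{ZX},\\ \langle\mathcal A^{tb}_\mu\mathcal A^{bt}_\nu\rangle=-8a\!\cdot\!k\,\delta_{\mu\nu}wD_w^2,\qquad\langle\mathcal A^{tb}_\mu\eta_b\rangle=-4a_\mu wD_w^2 .\end{gathered}$$

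The longest trace averages to $a\!\cdot\!k\;{\rm tr}(\not{p}\not{a}\not{p}\not{p}')=2K/d$. The contribution to $\hat\Omega$ is $2N\int_k\int_p(\mathcal E_1-\mathcal E_3)$, where

$$\begin{aligned}\mathcal E_1=4TOD_w\Big\{&-\frac Kd\big[2n(G_{3L}T'-G_{3L'}O')+tT'(D_h+D_\zeta)\big]+\kappa tp^2T'\big[G_{\bar ZL}-w(D_h-D_\zeta)\big]\\&-\kappa tu\big[w(D_h+D_\zeta)T'-G_{\bar ZL'}O'\big]-tuT'G_{\bar ZR}+t\,k\!\cdot\!p\;T'\Big[\frac td(D_h-D_\zeta)-2G_{3R}\Big]\Big\},\end{aligned}$$

$$\begin{aligned}\mathcal E_3={}&-\frac{4K}d\big[T^2(2nwD_w^2O'+tD_hD_\zeta T')+(2nw+t)D_w^2O^2T'\big]-\frac{4t^2}d\,k\!\cdot\!p'\,T^2(D_hD_\zeta T'-D_w^2O')\\&+8\kappa twD_w^2(OT'-uT^2O')+4tT^2T'D_h\big[(u-t)G_{ZR}-\kappa(p^2+u)G_{ZL}\big].\end{aligned}$$

Equations (I.1) and (I.2) turn these into (3.3).

**Triangles in the vertices.** The commutator in (4.2) acts like the three-vector term of $\mathcal L_1$, with

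$$a\!\cdot\!k\,\delta_{\mu\nu}\to\frac w{2v^2z}\,(k_\mu a_\nu+k_\nu a_\mu-a\!\cdot\!k\,\delta_{\mu\nu}).$$

In the terms of $\mathcal E_\alpha$ that come from vector–vector correlators, the new tensor replaces $K$ by $2p^2k\!\cdot\!p'-K$. It multiplies the $G_{3R}$ term by $-\kappa$. Integration over $p$ then gives (4.5).

The anticommutator induces a correlator $\epsilon_{\mu\rho\nu\lambda}k_\rho a_\lambda M_{XY}/z$, with $M_{XY}=G_{XA}\{t^A,t^B\}G_{BY}$. Its sign is reversed for a right-handed external line. Put $K_5=K+2p^2k\!\cdot\!p'$ and $M_c=M_{11}+M_{22}$. The relative vertex corrections are $N/16\pi^2$ times the integrals of

$$\begin{aligned}\alpha=1:&\quad\frac{TO}z\big[K_5(M_{1L}T'+M_{1L'}O')+3t\,k\!\cdot\!p\;T'M_{1R}\big],\\ \alpha=3:&\quad\frac1{2z}\Big\{K_5\big[T^2(M_{LL}T'+M_cO')-O^2(M_{L'L'}O'+M_cT')\big]+3tT^2T'\big(2k\!\cdot\!p\,M_{LR}-k\!\cdot\!p'M_{RR}\big)\Big\}.\end{aligned}$$

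We subtract their values at $t=0$. Using (I.1) and $\int_pk\!\cdot\!p\;T^2T'=1-2tj_2$ at $d=4$, we obtain (4.6).
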